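\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ddc}{\mathrm{dd}^c}

\begin{document}

\title{Fano manifolds and Aeppli--Bott--Chern Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, in every dimension at least five, rational Fano manifolds with a non trivial triple Aeppli--Bott--Chern Massey product. In particular, Fano manifolds need not be strongly formal. We also prove that no Fano manifold of dimension at most three has such a product.
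\end{abstract}

\section{Introduction}

Compact K\"ahler manifolds are formal \cite{DGMS}, so their ordinary Massey products vanish. Angella and Tomassini \cite{AT} introduced a triple product which takes the complex structure into account, the Aeppli--Bott--Chern (ABC) Massey product. It obstructs \emph{strong formality} \cite{MS}, the version of formality that belongs to pluripotential homotopy theory \cite{St}. Placini, Stelzig and Zoller \cite{PSZ1} discovered that ABC products can be non trivial on K\"ahler manifolds, for instance on every curve of genus at least two and on suitable iterated blow-ups.

This raises the problem of finding which geometric conditions force strong formality. Toric and homogeneous compact K\"ahler manifolds are strongly formal \cite{PSZ2}, and the hyperk\"ahler case is the subject of \cite{Co}. Negative Ricci curvature is not enough, as curves show. Neither is zero Ricci curvature, by the Calabi--Yau threefolds of Mart\'in-Merch\'an and Stelzig \cite{MMS}. To our knowledge, the case of positive Ricci curvature, that is, of Fano manifolds, has remained open. The usual way of moving a Massey product into a simply connected manifold is to blow up a centre of large codimension, and this tends to destroy the ampleness of the anticanonical bundle.

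In this paper we settle the Fano case in the negative.

\begin{thm}[Theorem \ref{five}]
For every $n\ge5$ there is a rational Fano manifold of dimension $n$ with a non trivial triple ABC Massey product. In particular, it is not strongly formal.
\end{thm}

The fivefold is a flag manifold blown up along two centres of codimension two, and the product comes from the curve in which they meet. A second construction shows that neither Picard number two nor a highly divisible canonical class restores strong formality.

\begin{thm}[Corollary \ref{index}]
For every $r\ge1$ there is a rational Fano manifold of Picard number two, with canonical class divisible by $r$, which has a non trivial triple ABC Massey product.
\end{thm}

Example \ref{seven} gives a Fano manifold with a non trivial product of three algebraic classes. In low dimensions the behaviour is different. Recall that a projective manifold is \emph{weak Fano} if its anticanonical bundle is nef and big.

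\begin{thm}[Theorem \ref{three} and Corollary \ref{weak}]
All triple ABC Massey products are trivial on a Fano manifold of dimension at most three. A weak Fano manifold of dimension $n$ with a non trivial one exists if and only if $n\ge3$.
\end{thm}

We do not decide the case of Fano fourfolds. For Fano threefolds we prove the vanishing of triple products, and do not claim strong formality.

Several of our tools have antecedents. Removing the indeterminacy of a triple product with a fourth class goes back to Taylor \cite{Ta}; see also \cite{CN} and, for ABC products, \cite{MMS,TW}. Transporting Massey products with Thom classes is an idea of \cite{BT,RT}. Theorem \ref{cross} is an instance of the relation between ABC products and holomorphic linking numbers found in \cite{MMS}. The construction in Theorem \ref{host} is a Grassmannian version of the Cayley trick, which is used in \cite{KKLL} to produce Fano manifolds.

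\subsection{Preliminaries}

All manifolds are compact K\"ahler of pure dimension, all maps are holomorphic, and $H(X)$ denotes cohomology with complex coefficients. Forms and classes are taken of pure bidegree, and we usually omit the symbol $\wedge$. We write $\ddc=\frac{i}{2\pi}\partial\bar\partial$. This is a real operator, and by Stokes' theorem
\begin{equation}\label{stokes}
\int_X (\ddc x)\,z=\int_X x\,(\ddc z).
\end{equation}

By the $\partial\bar\partial$-lemma \cite{DGMS}, an exact form is $\ddc$-exact, and Bott--Chern, de Rham and Aeppli cohomology agree. Thus a form $m$ with $\ddc m=0$ differs from a closed form by an element of $\operatorname{Im}\partial+\operatorname{Im}\bar\partial$, and defines a class $[m]\in H(X)$. This class is compatible with pullbacks, with integration and with multiplication by closed forms.

For a map $f\colon Z\to X$, the Gysin map $f_*$ is defined by $\int_X f_*a\cdot b=\int_Z a\cdot f^*b$. It satisfies $f_*(a\cdot f^*b)=f_*a\cdot b$ and commutes with transverse base change. If $f$ is an embedding whose normal bundle has Euler class $e$, then $f^*f_*a=ae$.

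Let $b,c,d\in H(X)$ satisfy $bc=cd=0$. Choose closed representatives $\beta,\gamma,\delta$ and \emph{potentials} $y,z$ with
$$\ddc y=\beta\gamma,\qquad \ddc z=\gamma\delta .$$
The \emph{triple ABC Massey product} is
$$\langle b,c,d\rangle=[\beta z-y\delta]\in H(X)\big/\big(b\,H(X)+H(X)\,d\big).$$
Up to a non zero constant this is the definition of \cite{AT}, where it is shown to be independent of the choices.

The manifold $X$ is \emph{strongly formal} if its algebra of forms can be joined to $H(X)$ by a chain of morphisms of commutative bigraded bidifferential algebras which induce isomorphisms in Bott--Chern and Aeppli cohomology. In that case all triple ABC products are trivial \cite{MS}.

\begin{definition}
A \emph{square} on $X$ is a quadruple of classes $(a,b,c,d)$ with $ab=bc=cd=da=0$. With the notation above, and with $\alpha$ representing $a$, its \emph{Massey number} is
\begin{equation}\label{mu}
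\mu_X(a,b,c,d)=\int_X a\cdot\langle b,c,d\rangle=\int_X\alpha\,(\beta z-y\delta).
\end{equation}
\end{definition}

The number is well defined because $a$ annihilates the indeterminacy. It vanishes unless the four degrees add up to $2\dim_\C X+2$. By Poincar\'e duality, \emph{$X$ has a non trivial triple ABC product if and only if it has a square with non zero Massey number}.

We need the computation for curves from \cite{PSZ1} in the following form.

\begin{lemma}\label{curve}
Let $\eta,\theta$ be non zero holomorphic $1$-forms on a connected curve $\Gamma$, with $\int_\Gamma\eta\bar\theta=0$. Then $(\eta,\theta,\bar\eta,\bar\theta)$ is a square and $\mu_\Gamma(\eta,\theta,\bar\eta,\bar\theta)<0$.
\end{lemma}

\begin{proof}
The forms $\eta\theta$ and $\bar\eta\bar\theta$ are zero, and $\theta\bar\eta=\ddc y$ for a function $y$. Conjugation gives $\ddc\bar y=-\eta\bar\theta$. So we have a square, and taking $z=0$ in \eqref{mu},
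$$\mu_\Gamma(\eta,\theta,\bar\eta,\bar\theta)=-\int_\Gamma y\,\eta\bar\theta=\int_\Gamma y\,\ddc\bar y=-\frac1{2\pi}\int_\Gamma i\,\partial y\wedge\overline{\partial y}.$$
As $\theta\bar\eta$ is not the zero form, $\partial y\ne0$.
\end{proof}

\section{Transferring Massey products}

We start with the formal properties of Massey numbers.

\begin{lemma}\label{rules}
Let $(a,b,c,d)$ be a square on $X$ and let $f\colon Z\to X$ be a map.
\begin{itemize}
\item[(i)] $\mu_X(a,b,c,d)=-(-1)^{|d|}\mu_X(d,a,b,c)$.
\item[(ii)] If $e_1,\dots,e_4$ are classes of even degree, then
$$\mu_X(ae_1,be_2,ce_3,de_4)=\mu_X(ae_1e_2e_3e_4,b,c,d).$$
\item[(iii)] If $a=f_*a'$ with $a'\cdot f^*b=a'\cdot f^*d=0$, then
$$\mu_X(a,b,c,d)=\mu_Z(a',f^*b,f^*c,f^*d).$$
\item[(iv)] If $e\in H(Z)$ has even degree and $f_*e=m\cdot1$ with $m\in\C$, then
$$\mu_Z(e\cdot f^*a,f^*b,f^*c,f^*d)=m\,\mu_X(a,b,c,d).$$
\end{itemize}
\end{lemma}

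\begin{proof}
(i) Write $\alpha\beta=\ddc x$. By \eqref{stokes}, $\int\alpha\beta z=\int x\gamma\delta$. Hence
$$\mu_X(a,b,c,d)=-\int_X(\alpha y-x\gamma)\,\delta ,$$
and moving $\delta$ to the front produces the sign $(-1)^{|d|}$.

(ii) If $\epsilon_i$ represents $e_i$, use the potentials $\epsilon_2\epsilon_3y$ and $\epsilon_3\epsilon_4z$.

(iii) The form $f^*(\beta z-y\delta)$ represents $\langle f^*b,f^*c,f^*d\rangle$, so this is the definition of $f_*$.

(iv) Apply (iii) to the square $(ma,b,c,d)$ with $a'=e\cdot f^*a$.
\end{proof}

A square can be pushed forward from one submanifold, at the cost of three Euler classes. It can also be shared between two submanifolds, and then each of them contributes only one Euler class.

\begin{theorem}\label{transfer}
Let $j\colon E\to X$ be a submanifold whose normal bundle has Euler class $e$.
\begin{itemize}
\item[(i)] If $(a,b,c,d)$ is a square on $E$, then $(j_*a,j_*b,j_*c,j_*d)$ is a square on $X$, and
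$$\mu_X(j_*a,j_*b,j_*c,j_*d)=\mu_E(ae^3,b,c,d).$$
\item[(ii)] Let $j'\colon E'\to X$ be a second submanifold, with normal Euler class $e'$, which meets $E$ transversally in $F$. Let $a,c\in H(E)$ and $b,d\in H(E')$ restrict to a square $(a,b,c,d)$ on $F$. Then $(j_*a,j'_*b,j_*c,j'_*d)$ is a square on $X$, and
$$\mu_X(j_*a,j'_*b,j_*c,j'_*d)=\mu_F(aee',b,c,d).$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $j_*a\cdot j_*b=j_*(abe)=0$, and likewise for the other three products. By Lemma \ref{rules}(iii) the Massey number is $\mu_E(a,be,ce,de)$. Now use Lemma \ref{rules}(ii).

(ii) Let $k\colon F\to E$ be the inclusion. We omit restrictions to $F$ from the notation. By transversality, $j^*j'_*b=k_*b$ and $j^*j'_*d=k_*d$, and the normal bundle of $k$ has Euler class $e'$. Then $a\cdot k_*b=k_*(ab)=0$, and in the same way $c\cdot k_*b$, $c\cdot k_*d$ and $a\cdot k_*d$ vanish on $E$. Applying $j_*$ shows that we have a square on $X$.

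Put $\varepsilon=-(-1)^{|d|}$. Using parts (iii) and (i) of Lemma \ref{rules} alternately,
\begin{align*}
\mu_X(j_*a,j'_*b,j_*c,j'_*d)&=\mu_E(a,k_*b,ce,k_*d)=\varepsilon\,\mu_E(k_*d,a,k_*b,ce)\\
&=\varepsilon\,\mu_F(d,a,be',ce)=\mu_F(a,be',ce,d).
\end{align*}
Part (ii) of the same lemma finishes the proof.
\end{proof}

Massey numbers can also be produced from algebraic cycles alone. Let $Y$ be a connected projective manifold of dimension $2k$, with a map $\pi\colon Y\to\PP^N$. Let $\Pi_1,\Pi_2\subset Y$ be connected submanifolds of dimension $k$ which $\pi$ contracts to distinct points $p_1,p_2$, and assume that both have self-intersection number $\kappa$.

Let $s$ be a bilinear form on $\C^{N+1}$ whose pullback to $Y\times Y$ vanishes transversally along a hypersurface $X$. Fix vectors representing the points $p_i$, and assume that the four numbers $s_{ij}=s(p_i,p_j)$ are non zero. Consider the restrictions to $X$ of the classes
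$$a=(\Pi_1-\Pi_2)\otimes1,\quad b=1\otimes(\Pi_1-\Pi_2),\quad c=1\otimes(\Pi_1+\Pi_2),\quad d=(\Pi_1+\Pi_2)\otimes1.$$

\begin{theorem}\label{cross}
These classes form a square, and
$$\mu_X(a,b,c,d)=-\kappa^2\log\left|\frac{s_{11}s_{22}}{s_{12}s_{21}}\right|^2 .$$
\end{theorem}

\begin{proof}
Give $\OO(1)$ a Hermitian metric which is flat near $p_1$ and $p_2$, and let $\omega$ be the pullback to $Y$ of its Chern form. Let $U_i$ be the preimage in $Y$ of a small ball around $p_i$. We may assume that $U_1\cap U_2=\emptyset$, that $X$ misses each $U_i\times U_j$, and that $\log|s|^2$ is pluriharmonic on these four sets.

By \cite[Theorem 1.3.5]{GS} there is a current $g_i$ of type $(k-1,k-1)$, smooth away from $\Pi_i$, such that $[\Pi_i]+\ddc g_i$ is smooth. Here $[\Pi_i]$ is the current of integration. Let $\chi_i$ be a function with compact support in $U_i$ which equals $1$ near $\Pi_i$. Then
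$$\varphi_i=[\Pi_i]+\ddc(\chi_ig_i)$$
is a smooth closed form, supported in $U_i$, which represents $\Pi_i$. If $h$ is pluriharmonic on $U_i$, then it is constant on $\Pi_i$ and $\ddc(h\varphi_i)=0$. Therefore
\begin{equation}\label{mean}
\int_Y h\,\varphi_i^2=\int_{\Pi_i}h\,\varphi_i=\kappa\,h(\Pi_i).
\end{equation}

We mark forms on the second factor with a prime, and take
$$\alpha=\varphi_1-\varphi_2,\quad\beta=\varphi_1'-\varphi_2',\quad\gamma=\varphi_1'+\varphi_2',\quad\delta=\varphi_1+\varphi_2 .$$
The forms $\alpha\beta$ and $\gamma\delta$ vanish on $X$. The form $\alpha\delta=\varphi_1^2-\varphi_2^2$ has top degree on $Y$ and integral zero, so it is exact. For the same reason $\beta\gamma=\ddc y$ for a form $y$ on the second factor. Hence we have a square, and we may take $z=0$. The Poincar\'e--Lelong formula gives
$$-\mu_X(a,b,c,d)=\int_X\alpha\delta\,y=\int_{Y\times Y}(\omega+\omega')\,\alpha\delta\,y+\int_{Y\times Y}\log|s|^2\,\alpha\delta\,\beta\gamma .$$
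The first integral on the right is zero, because $\omega\alpha\delta=0$ for degree reasons and $\int_Y\alpha\delta=0$. Applying \eqref{mean} in each variable, the second one equals
$$\kappa^2\sum_{i,j}(-1)^{i+j}\log|s|^2(p_i,p_j).$$
The metric cancels from this alternating sum.
\end{proof}

\section{Realizing Massey products on Fano manifolds}

Let $Q_0,Q_1$ be quadrics in $\PP^3$ which meet transversally in an elliptic curve $C$. The blow-up of $\PP^3$ along $C$ is
$$Y=\{v_0Q_0(x)+v_1Q_1(x)=0\}\subset\PP^3\times\PP^1 .$$
Its exceptional divisor is $D=C\times\PP^1$, and the normal bundle of $D$ has degree $-1$ on the factor $\PP^1$. For a general bilinear form $s$ on $\C^4$, define
$$X=\{((x,v),(x',v'))\in Y\times Y\ :\ s(x,x')=0\}.$$

\begin{theorem}\label{five}
The manifold $X$ is a rational Fano fivefold, and it has a non trivial ABC product of three classes of degree three. For every $n\ge5$, the rational Fano manifold $X\times\PP^{n-5}$ has a non trivial triple ABC product, and so it is not strongly formal.
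\end{theorem}

\begin{proof}
The bilinear forms give a base point free linear system on $Y\times Y$, and the associated map is birational onto $\PP^3\times\PP^3$. By Bertini's theorems, $s$ vanishes transversally on each of $Y\times Y$, $D\times Y$, $Y\times D$ and $D\times D$, and $X$ is connected. It is birational to the flag manifold $\{s=0\}\subset\PP^3\times\PP^3$, hence rational. By adjunction, $-K_Y=\OO(2,1)$ and
$$-K_X=\OO(1,1,1,1)|_X ,$$
which is ample.

The divisors $E=X\cap(D\times Y)$ and $E'=X\cap(Y\times D)$ are smooth and meet transversally in
$$F=\Gamma\times\PP^1\times\PP^1,\qquad \Gamma=\{s=0\}\subset C\times C .$$
The curve $\Gamma$ is a smooth ample divisor, so it is connected and maps onto both factors.

Let $\eta$ and $\theta$ be the pullbacks of a non zero holomorphic $1$-form on $C$ by the first and the second projection. Both are non zero on $\Gamma$. The class of $\Gamma$ is $h+h'$, where $h$ and $h'$ are pulled back from $H^2(C)$ by the two projections. Since $h\eta=0$ and $h'\bar\theta=0$,
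$$\int_\Gamma\eta\bar\theta=\int_{C\times C}(h+h')\,\eta\bar\theta=0 .$$
So Lemma \ref{curve} applies to $\Gamma$.

The forms $\eta,\bar\eta$ are defined on all of $E$, since $E$ maps to the first copy of $C$. Similarly $\theta,\bar\theta$ are defined on all of $E'$. The product $ee'$ of the normal Euler classes has degree $(-1)^2=1$ on the fibres of $F\to\Gamma$. By Theorem \ref{transfer}(ii), Lemma \ref{rules}(iv) and Lemma \ref{curve},
$$\mu_X(j_*\eta,j'_*\theta,j_*\bar\eta,j'_*\bar\theta)=\mu_F(\eta ee',\theta,\bar\eta,\bar\theta)=\mu_\Gamma(\eta,\theta,\bar\eta,\bar\theta)<0 .$$
Thus $\langle j'_*\theta,j_*\bar\eta,j'_*\bar\theta\rangle\ne0$.

For the last assertion, apply Lemma \ref{rules}(iv) to the projection $X\times\PP^{n-5}\to X$, with $e$ the class of a point of $\PP^{n-5}$.
\end{proof}

We now turn to the second construction. It starts from a complete intersection of arbitrary codimension $r\ge4$, and the positivity it requires does not grow with $r$.

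\begin{theorem}\label{host}
Let $L$ be a line bundle on a connected projective manifold $Y$ such that $-K_Y-3L$ is ample. Let $s$ be a section of $L\otimes\C^r$, with $r\ge4$, which vanishes transversally along a non empty connected submanifold $Z$. Then there is a Fano manifold $X$ of dimension $\dim Y+3(r-4)$ such that every Massey number of $Z$ is, up to sign, a Massey number of $X$.
\end{theorem}

\begin{proof}
Let $G$ be the Grassmannian of three dimensional quotients of $\C^r$, with tautological sequence
$$0\to U\to\OO^r\to Q\to0,$$
and let $\sigma=c_1(Q)$. Define $X\subset Y\times G$ as the zero locus of the image of $s$ in $L\otimes Q$.

This section vanishes transversally. At a zero lying over $y\notin Z$, its derivative along $G$ is evaluation of $\operatorname{Hom}(U,Q)$ at the non zero vector $s(y)\in L\otimes U$, which is onto $L\otimes Q$. At a point over $Z$, its derivative along $Y$ is onto by the hypothesis on $s$. Hence $X$ is smooth of the stated dimension.

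The manifold $X$ contains $E=Z\times G$ in codimension $r-3\ge1$. The complement of $E$ is the bundle over $Y\setminus Z$ of three dimensional quotients of $\C^r/\langle s(y)\rangle$. In particular $X$ is connected. As $-K_G=r\sigma$, adjunction gives
\begin{equation}\label{can}
-K_X=(-K_Y-3L)+(r-1)\sigma ,
\end{equation}
so $X$ is Fano.

The normal bundle of $E$ in $X$ is the kernel of $L\otimes\C^r\to L\otimes Q$, which is $L\otimes U$. Let $e$ be its Euler class. Three general hyperplanes of $\C^r$ contain exactly one common subspace of dimension $r-3$. Therefore $\int_Gc_{r-3}(U^*)^3=1$, and $e^3$ has degree $(-1)^{r-3}$ on the fibres of $p\colon E\to Z$. By Theorem \ref{transfer}(i) and Lemma \ref{rules}(iv), the map $j_*p^*$ sends squares on $Z$ to squares on $X$ and multiplies their Massey numbers by $(-1)^{r-3}$.
\end{proof}

\begin{corollary}\label{index}
For every $m\ge1$ there is a rational Fano manifold of dimension $16m-7$ and Picard number two, with canonical class divisible by $m$, which has a non trivial triple ABC product.
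\end{corollary}

\begin{proof}
In Theorem \ref{host} take $Y=\PP^{4m+2}$ with hyperplane class $H$, $L=(m+1)H$, $r=4m+1$, and $s$ general. Then $-K_Y-3L=mH$, and \eqref{can} reads $-K_X=m(H+4\sigma)$.

The zero locus $Z$ is a connected curve with canonical class $(4m^2+m-2)H$, so its genus is at least two. It therefore carries two orthogonal non zero holomorphic $1$-forms, and Lemma \ref{curve} gives a non zero Massey number.

Finally, $E$ has codimension at least two in $X$, and $X\setminus E$ is a Grassmann bundle of a vector bundle on $Y\setminus Z$, with fibres of positive dimension. Hence $X$ is rational and has Picard number two.
\end{proof}

The products found so far involve cohomology of odd degree. The next two examples involve only algebraic classes. In both, $s$ is a general bilinear form. Then $X\subset Y\times Y$ is smooth and connected by Bertini's theorems, and we may choose $s$ so that $|s_{11}s_{22}|\ne|s_{12}s_{21}|$.

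\begin{example}\label{seven}
Let $V\subset\PP^4$ be a smooth quadric. Let $\ell_0,\ell_1,\ell_2$ be linear forms defining a line which meets $V$ transversally in two points $p_1,p_2$. The fourfold
$$Y=\{\ell_0(x)v_0+\ell_1(x)v_1+\ell_2(x)v_2=0\}\subset V\times\PP^2$$
is smooth, and $-K_Y=\OO(2,2)$. The projection to $\PP^4$ contracts the planes $\Pi_i=\{p_i\}\times\PP^2$. Their normal bundle is the kernel of $\OO^3\to\OO(1)$, so $\kappa=1$.

The hypersurface $X$ of Theorem \ref{cross} has $-K_X=\OO(1,2,1,2)$. It is a Fano sevenfold with a non trivial ABC product of three algebraic classes of codimension two.
\end{example}

\begin{example}\label{weakex}
Let $Y$ be the blow-up of $\PP^2$ at two points, with exceptional curves $\Pi_1,\Pi_2$ and line class $\ell$. Here $\kappa=-1$. The class
$$A=-K_Y-\ell=(\ell-\Pi_1)+(\ell-\Pi_2)$$
is nef, and $A^2=A\ell=2$. For the hypersurface $X$ of Theorem \ref{cross}, the class $-K_X=A+A'$ is nef, and
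$$(-K_X)^3=(A+A')^3(\ell+\ell')=24 .$$
So $X$ is a weak Fano threefold with a non trivial ABC product of three divisor classes.
\end{example}

\section{Excluding Massey products in low dimensions}

Nothing like Example \ref{weakex} exists when the anticanonical bundle is ample. To prove it we use the following facts, read from the Mori--Mukai classification \cite{MM} of Fano threefolds. We write $\rho$ for the Picard number, which equals $b_2$.
\begin{itemize}
\item[(a)] If $\rho=4$, the threefold is the blow-up, along a smooth connected curve, of a $\PP^1$-bundle over $\PP^1\times\PP^1$ or over the Hirzebruch surface $\mathbb F_1$.
\item[(b)] If $\rho\ge5$, the threefold is toric, or the product of $\PP^1$ and a del Pezzo surface, or the threefold No.~5-1. The latter is obtained from a smooth quadric by blowing up a smooth conic, and then three fibres of the exceptional divisor over that conic.
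\end{itemize}
For (a), in the usual numbering, the $\PP^1$-bundle can be taken as follows.
\begin{center}
\begin{tabular}{l|l}
Families & $\PP^1$-bundle\\ \hline
4-1, 4-3, 4-6, 4-8, 4-13 & No.~3-27, $\ \PP^1\times\PP^1\times\PP^1$\\
4-2 & No.~3-31, over $\PP^1\times\PP^1$\\
4-9 & No.~3-25, over $\PP^1\times\PP^1$\\
4-5, 4-10, 4-11 & No.~3-28, $\ \PP^1\times\mathbb F_1$\\
4-4, 4-12 & No.~3-30, over $\mathbb F_1$\\
4-7 & No.~3-24, over $\mathbb F_1$
\end{tabular}
\end{center}

\begin{theorem}\label{three}
All triple ABC products are trivial on a Fano manifold $X$ of dimension at most three.
\end{theorem}

\begin{proof}
Assume that $\mu_X(a,b,c,d)\ne0$. By Lemma \ref{rules}(i) none of the four classes is zero. Hence none has degree zero, since its neighbours would vanish. As $b_1(X)=0$, each has degree at least two. The degrees add up to $2\dim X+2$, so $X$ is a threefold and the four classes lie in $H^2(X)=H^{1,1}(X)$.

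Let $P$ be the span of $a,c$ and $P'$ the span of $b,d$, so that $P\cdot P'=0$. Then $\mu_X$ is multilinear on $P\times P'\times P\times P'$. It vanishes when the first and third entries agree, since in that case \eqref{mu} reads $\int(\ddc y)z-\int y\,\ddc z$. By Lemma \ref{rules}(i) it also vanishes when the second and fourth entries agree. Consequently:
\begin{itemize}
\item $P$ and $P'$ are both two dimensional;
\item $\mu_X(a,b,c,d)\ne0$ for every basis $a,c$ of $P$ and every basis $b,d$ of $P'$;
\item the roles of $P$ and $P'$ can be exchanged.
\end{itemize}
We now go through the values of $\rho$.

\medskip
\emph{The case $\rho\le3$.} For a K\"ahler class $\omega$, the form $(x,x')\mapsto\int\omega xx'$ on $H^2(X)$ is non degenerate, and $P$ is orthogonal to $P'$. This forces $\rho\ge4$.

\medskip
\emph{The case $\rho=4$.} Let $f\colon X\to Y$ be the blow-up in (a), with centre $C$ and exceptional divisor $E$, and let $S$ be the base of $Y$. Then $H(Y)$ is a free $H(S)$-module on $1$ and a class $\xi$ of degree two.

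We claim that multiplication by a non zero class $x=t\xi+v$, with $v\in H^2(S)$, has rank at least two on $H^2(Y)$. If $t\ne0$, it is injective on the plane $H^2(S)$. If $t=0$, its image contains $v\xi$ and $H^4(S)$. This proves the claim, so the annihilator of $x$ in $H^2(Y)$ has dimension at most one.

The plane $P$ contains a non zero class $f^*x$. By the projection formula, $x$ annihilates $f_*P'$. Thus $f_*$ is not injective on $P'$, which means that $E\in P'$. Symmetrically $E\in P$. Then $E^2=0$, whereas $f_*(E^2)=-[C]\ne0$.

\medskip
\emph{The case $\rho\ge5$.} Smooth projective toric varieties are strongly formal \cite{PSZ2}, so $X$ is not toric.

Suppose that $X=\PP^1\times S$. A class of degree two which is not pulled back from $S$ multiplies $H^2(S)$ injectively, so it cannot annihilate a plane. Hence $P$ and $P'$ lie in $H^2(S)$, and all the forms in \eqref{mu} can be pulled back from $S$. The integrand is then zero for degree reasons.

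Only No.~5-1 remains. Let $H$ be the hyperplane class of the quadric, and let $E$ be the pullback of the first exceptional divisor. Put $T=H-E$, the class of the pencil of hyperplane sections through the conic. Let $G_1,G_2,G_3$ be the last three exceptional divisors, and let $l_i$ be the class of a fibre of $G_i$ over its centre.

Each of these three centres has class $HE/2$, degree $0$ on $H$, degree $1$ on $T$, and normal bundle of degree $-1$. The blow-up formulas show that $H^2,HT,l_1,l_2,l_3$ is a basis of $H^4(X)$, and that, for $i\ne j$,
$$T^2=HG_i=G_iG_j=0,\qquad TG_i=l_i,\qquad G_i^2=-\tfrac12(H^2-HT)-l_i .$$
Use coordinates $z_0,\dots,z_4$ on $H^2(X)$ given by
$$x=z_0\,(T-H+G_1+G_2+G_3)+z_1G_1+z_2G_2+z_3G_3+z_4H .$$
In a product $xx'$, the coefficient of $l_i$ is $z_0z_0'-z_iz_i'$, and the coefficients of $H^2$ and $HT$ add up to $z_4z_4'-z_0z_0'$. So the five bilinear forms $z_iz_i'$ coincide on $P\times P'$. If they were non zero, the five coordinates would be proportional on $P$, which is impossible for a plane. Therefore each $z_i$ vanishes on $P$ or on $P'$. We may assume that $z_0$ vanishes on $P'$.

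On $P\times P'$ the coefficient of $H^2$ now reduces to $-\frac12z_0\,(z_1'+z_2'+z_3'+2z_4')$, and it must vanish. Write $G_4=H$. There are two possibilities.
\begin{itemize}
\item If $z_0$ vanishes on $P$, then $P$ and $P'$ are spanned by complementary pairs among $G_1,\dots,G_4$.
\item Otherwise $z_1+z_2+z_3+2z_4$ vanishes on $P'$. Since $P'$ is a plane, at least three of $z_1,\dots,z_4$ are non zero on it. These vanish on $P$, so $P$ is the coordinate plane of $z_0$ and the remaining coordinate.
\end{itemize}
In both cases $P$ contains some $G_i$, and $P'$ lies in the span of the other three.

Take a hyperplane section of the quadric which avoids the three chosen points of the conic. Then $G_1,\dots,G_4$ are pairwise disjoint divisors, and they are represented by Chern forms with pairwise disjoint supports. Choose a basis of $P$ with $c=G_i$. Then $\beta\gamma=\gamma\delta=0$ as forms, so we can take $y=z=0$. This gives $\mu_X(a,b,c,d)=0$, a contradiction.
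\end{proof}

\begin{corollary}\label{weak}
A weak Fano manifold of dimension $n$ with a non trivial triple ABC product exists if and only if $n\ge3$.
\end{corollary}

\begin{proof}
Weak Fano manifolds have $b_1=0$ by Kawamata--Viehweg vanishing. Hence the degree count at the start of the previous proof excludes $n\le2$. For $n\ge3$, take the product of Example \ref{weakex} with $\PP^{n-3}$ and apply Lemma \ref{rules}(iv).
\end{proof}

\end{document}
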